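\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\newcommand{\2}{\mathsf 2}
\newcommand{\V}{\mathcal V}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\Prof}{\mathsf{Prof}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\SpTwo}{\mathsf{SpTwo2Fib}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\yon}{\mathrm y}
\newcommand{\brar}{\nrightarrow}
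\newcommand{\cyl}{\rightsquigarrow}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\ul}{\underline}

\title{Split two-sided $\omega$-fibrations and their Yoneda embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koudenburg has shown that the Yoneda $2$-functor is a formal Yoneda embedding for locally discrete split two-sided $2$-fibrations. We remove both the discreteness hypothesis and the bound on the dimension. We prove that the virtual double category of split two-sided fibrations of strict $\omega$-categories is equivalent to that of profunctors enriched in strict $\omega$-categories, and we describe these fibrations by cleavages. It follows that the Yoneda $\omega$-functor of a locally small strict $\omega$-category is a formal Yoneda embedding for all split two-sided $\omega$-fibrations with small fibres. More generally, for fibrations of $n$-categories whose fibres are small $m$-categories, with $m\le n$, we determine exactly when a Yoneda embedding exists. In dimension two we obtain a Grothendieck correspondence for split two-sided $2$-fibrations that need not be locally discrete, and we show that these fibrations have horizontal composites.

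\medskip\noindent\textbf{Keywords:} two-sided fibration, strict $\omega$-category, enriched profunctor, virtual double category, Yoneda embedding.

\noindent\textbf{2020 Mathematics Subject Classification:} 18D30, 18D70, 18N10, 18N30.
\end{abstract}

\section*{Introduction}
Split two-sided fibrations were defined by \citet{Street74} as modules over arrow objects. \citet{K26} extended this definition to sesquicategories and, by applying it to $2$-categories and lax natural transformations, obtained an augmented virtual double category $\SpTwo$ of split two-sided $2$-fibrations. His main result, Corollary~9.5 of op.\ cit., concerns the locally discrete such fibrations with small fibres, that is, those whose fibres are small $1$-categories. It states that for these the Yoneda $2$-functor $\yon\colon A\to[A^\op,\Cat]$ of a locally small $2$-category is a Yoneda embedding, in the formal sense of \citet{K24}.

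Here we prove this result in every dimension, including dimension $\omega$, where no discreteness hypothesis remains. We do so by identifying the whole virtual double category. Let $\V$ be the category of strict $\omega$-categories and let $\Fib$ be the augmented virtual double category of split two-sided fibrations internal to the sesquicategory of strict $\omega$-categories and lax transformations. Theorem~\ref{equivalence} shows that taking fibres is an equivalence
\[
 \Fib\simeq\V\text-\Prof
\]
with the augmented virtual double category of $\V$-enriched profunctors.

For $1\le n\le\omega$ and $0\le m\le n$, let $\Fib_{n,m}\subset\Fib$ consist of the $n$-categories and the fibrations between them whose fibres are small $m$-categories. Our main result (Theorem~\ref{main}) is that a non-empty $n$-category $A$ admits a Yoneda embedding in $\Fib_{n,m}$ if and only if its homs are small $m$-categories and either $m<n$ or $m=n=\omega$. The embedding is then $\yon\colon A\to[A^\op,m\Cat]$. Koudenburg's theorem is the existence statement for $(n,m)=(2,1)$. The case $(\omega,\omega)$ covers all split two-sided $\omega$-fibrations with small fibres.

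The results have three consequences in dimension two.
\begin{enumerate}
\item All split two-sided $2$-fibrations $A\brar B$ with small fibres are classified by $3$-functors $B\to[A^\op,2\Cat]$ (Corollary~\ref{correspondence}). The case $(n,m)=(2,2)$ of the main result shows that no Yoneda embedding into a $2$-category can classify them.
\item Split two-sided $2$-fibrations have horizontal composites, so that $\SpTwo$ underlies a pseudo double category (Corollary~\ref{composites}).
\item The question left open in Remark~7.8 of \citet{K26}, on recognising locally discrete split two-sided $2$-fibrations, has a positive answer (Proposition~\ref{question}).
\end{enumerate}

The one-sided correspondence in dimension two is due to \citet{Buckley14} and, in the locally discrete case, to \citet{Lambert24}. A Grothendieck construction for strict $\omega$-categories was written down by \citet{Warren11}; \citet{AG25} define it as a comma $\omega$-category and study its functoriality. For weak higher categories, straightening theorems are proved by \citet{Nuiten21} in finite dimensions and by \citet{Loubaton23} in dimension $\omega$. Two-sided fibrations in that setting are studied by \citet{Loubaton25} and \citet{GH26a}; see also \citet{GH26b} for the classification of fibrations. In the weak theory being a fibration is a property and the correspondences hold up to coherent equivalence. Here the cleavage is part of the structure, and we need strict functors and isomorphisms of spans. We do not use the weak results, and we do not treat non-split fibrations (see Remark~\ref{split}).

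\section*{Outline}
Section~\ref{s:arrow} recalls the lax arrow $\omega$-category $C^\2$ in a recursive form. Section~\ref{s:fib} defines split two-sided $\omega$-fibrations as modules over these. The observation that drives the paper is that the homs of such a module are modules again, with the two sides exchanged, and that composition is a morphism of modules. This allows us to argue by induction on the dimension of cells, for all modules at once. In Section~\ref{s:cleavage} we use it to describe the actions by cleavages. In Section~\ref{s:equivalence} we use it to show that a morphism of modules is uniquely determined by, and can be built from, its effect on fibres. Multimorphisms are then constructed by concatenating cylinders in a collage. Section~\ref{s:yoneda} deduces the main result and the Grothendieck correspondence.

\subsection*{Conventions and notation}
Regarding higher categories:
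\begin{enumerate}[label=-]
\item All higher categories are strict. An $n$-category is an $\omega$-category whose cells above dimension $n$ are identities. We put $\omega\pm1=\omega$.
\item We fix two nested universes, of small and of large sets; `small' is understood up to isomorphism. The category $\V$ of large $\omega$-categories has limits and colimits indexed by large categories and is cartesian closed \citep{Street87}. Its objects are the $\V$-categories with a large set of objects. We write $A^\op$ for the enriched opposite, which reverses only the $1$-cells.
\item The $k$-category $\tau_kX$ consists of the cells of $X$ of dimension at most $k$. The functors $\tau_k$ preserve limits. An $\omega$-functor $X\to Y$ is the same as a sequence of functors $\tau_kX\to\tau_kY$ extending one another.
\end{enumerate}
Regarding composition:
\begin{enumerate}[label=-]
\item The enriched composition $C(a,b)\times C(b,c)\to C(a,c)$ is written $(s,t)\mapsto st$, in diagrammatic order. Formulas are written on cells of arbitrary dimension, and a cell also stands for the iterated identities on it.
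\item For augmented virtual double categories we follow \citet{K20,K26}. Their cells are called \emph{multicells} here, to distinguish them from the cells of an $\omega$-category.
\end{enumerate}

\section{Lax arrow \texorpdfstring{$\omega$}{omega}-categories}\label{s:arrow}
We start with the $\omega$-category of cylinders. Up to a duality it is that of \citet{Metayer03}; see also \citet{LMW10} and, for the associated lax transformations, \citet{AM20}. As everything below depends on the formulas, we include the construction.

\begin{construction}[Lax arrow $\omega$-category]\label{cylinders}
We associate to each $\omega$-category $C$, functorially and preserving limits, a category $\src,\tgt\colon C^\2\rightrightarrows C$ internal to $\V$. The cells of $C^\2$ are called \emph{cylinders}, and we write $\zeta\colon x\cyl y$ if $\src\zeta=x$ and $\tgt\zeta=y$. The internal unit is written $x\mapsto e_x$. The internal composition, called \emph{concatenation}, is written $\zeta\cdot\eta$ for $\tgt\zeta=\src\eta$.

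We define $\tau_k(C^\2)$ by recursion on $k$, for all $C$ at once. The objects are the $1$-cells $u\colon a\to b$ of $C$, with $\src u=a$, $\tgt u=b$, $e_a=1_a$ and $u\cdot v=uv$.

Suppose that the construction has been made up to dimension $k-1$. Applying it to the composition of $C$ gives, up to that dimension, associative and unital operations $*\colon C(a,b)^\2\times C(b,c)^\2\to C(a,c)^\2$ that preserve concatenation and units. Abbreviate $s*\eta=e_s*\eta$ and $\zeta*t=\zeta*e_t$. For $\zeta\colon s\cyl s'$ and $\eta\colon t\cyl t'$ we then have
\begin{equation}\label{interchange}
 (\zeta*t)\cdot(s'*\eta)=\zeta*\eta=(s*\eta)\cdot(\zeta*t').
\end{equation}
For $u\colon a\to b$ and $u'\colon a'\to b'$ let the hom $C^\2(u,u')$ be the iterated pullback consisting of the triples
\[
 (s,\zeta,t)\in C(a,a')\times C(a,b')^\2\times C(b,b')\qquad\text{with}\qquad\zeta\colon ut\cyl su'.
\]
Such a triple has $\src=s$ and $\tgt=t$. The identity of $u$ is $1_u=(1_a,e_u,1_b)$, and the unit cylinder of $s\in C(a,a')$ is $e_s=(s,e_s,s)\colon1_a\to1_{a'}$. For $(s,\zeta,t)\colon u\to u'$, $(s',\zeta',t')\colon u'\to u''$ and $(t,\eta,r)\colon v\to v'$, composition and concatenation are
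\begin{align}
 (s,\zeta,t)(s',\zeta',t')&=\bigl(ss',\,(\zeta*t')\cdot(s*\zeta'),\,tt'\bigr),\label{comp}\\
 (s,\zeta,t)\cdot(t,\eta,r)&=\bigl(s,\,(u*\eta)\cdot(\zeta*v'),\,r\bigr).\label{conc}
\end{align}

Both operations are unital, and they are associative because $*$ preserves concatenation. The unit $e$ is a functor, and concatenation preserves identities. To see that concatenation preserves composition, take a fourth triple $(t',\eta',r')\colon v'\to v''$. The two ways of combining the four triples have middle components
\begin{gather*}
 (u*\eta*r')\cdot(ut*\eta')\cdot(\zeta*t'v'')\cdot(s*\zeta'*v''),\\
 (u*\eta*r')\cdot(\zeta*v'r')\cdot(su'*\eta')\cdot(s*\zeta'*v''),
\end{gather*}
which agree by \eqref{interchange} applied to $\zeta$ and $\eta'$. The construction is functorial in $C$ and, its homs being pullbacks, it preserves limits. By induction each stage extends the previous one, so the stages define $C^\2$.
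\end{construction}

Formulas \eqref{comp} and \eqref{conc} keep their form when read from right to left. This symmetry, which corresponds to reversing all cells of $C$, exchanges $\src$ and $\tgt$. It is what we mean by `dually'.

A \emph{lax transformation} $f\Rightarrow g$ of $\omega$-functors $X\to C$ is an $\omega$-functor $\phi\colon X\to C^\2$ with $\src\phi=f$ and $\tgt\phi=g$. Concatenation makes these the cells of a sesquicategory $\omega\Cat_{\mathrm{lax}}$. By definition it has the $C^\2$ as $\2$-cotensors, and its pullbacks are conical because $(-)^\2$ preserves them. If $C$ is a set then $C^\2=C$. By induction $C^\2$ is an $n$-category whenever $C$ is. For $n=2$ it is the internal category of Examples~2.3 and~4.2 of \citet{K26}.

\subsubsection*{Fibres and companions}
\begin{lemma}\label{kappa}
There is an isomorphism $\kappa$, natural in $C$, from $C(a,b)$ onto the fibre of $(\src,\tgt)\colon C^\2\to C\times C$ over $(a,b)$. It is the identity on objects and sends $\sigma\in C(a,b)(u,u')$ to $(1_a,\kappa\sigma,1_b)$, where the inner $\kappa$ is that of $C(a,b)$. It satisfies $\kappa1_a=e_a$ and $\kappa(\sigma\tau)=\kappa\sigma\cdot\kappa\tau$ for $\sigma\in C(a,b)$ and $\tau\in C(b,c)$.
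\end{lemma}
\begin{proof}
We use induction on the dimension. The hom from $u$ to $u'$ in the fibre consists of the triples $(1_a,\zeta,1_b)$ with $\zeta\colon u\cyl u'$, so it is the fibre of $C(a,b)^\2$ over $(u,u')$. By \eqref{comp} such triples compose by concatenating their middle components. Hence the induction hypothesis for $C(a,b)$ shows that $\kappa$ is a natural isomorphism. By \eqref{conc} and \eqref{interchange} we have $(1_a,\zeta,1_b)\cdot(1_b,\eta,1_c)=(1_a,\zeta*\eta,1_c)$. The last equation now follows from the naturality of the inner $\kappa$ with respect to $C(a,b)\times C(b,c)\to C(a,c)$.
\end{proof}

For $\eta\colon t\cyl s$ in $C(b,b')^\2$ and a $1$-cell $v\colon b\to c$ put
\[
 [\eta]=(s,\eta,t)\colon1_b\to1_{b'},\qquad\rho_v=(1_b,e_v,v)\colon1_b\to v,\qquad\lambda_v=(v,e_v,1_c)\colon v\to1_c.
\]
Substitution in \eqref{comp} and \eqref{conc}, with \eqref{interchange}, gives the following identities, whenever they are defined, as well as their duals:
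\begin{gather}
 [\eta]\cdot[\eta']=[\eta'\cdot\eta],\qquad[\eta][\eta']=[\eta*\eta'],\qquad[e_s]=e_s;\label{bracket}\\
 \rho_v\lambda_v=e_v,\qquad\rho_v\cdot\lambda_v=1_v,\qquad\rho_v(1_v\cdot\rho_{v'})=\rho_{vv'},\qquad\rho_{1_b}=1_{1_b};\label{companion}\\
 \rho_v\,(s,\eta,t)=(s,\eta,vt)=(e_s\rho_{v'})\cdot[\eta]\qquad\text{for }(s,\eta,t)\colon v\to v'.\label{bend}
\end{gather}
The first two equations of \eqref{companion} are the companion identities of \citet{GP04}.

\section{Split two-sided \texorpdfstring{$\omega$}{omega}-fibrations}\label{s:fib}
In this section we define the two augmented virtual double categories to be compared and the functor between them. We then describe the homs of a split two-sided $\omega$-fibration and its lifts of $1$-cells.

\begin{definition}
A \emph{split two-sided $\omega$-fibration} $J\colon A\brar B$ is a split two-sided fibration in $\omega\Cat_{\mathrm{lax}}$, in the sense of Definition~4.3 of \citet{K26}. That is, it is a span $A\xleftarrow pJ\xrightarrow qB$ in $\V$ with associative, unital and commuting actions
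\[
 A^\2\times_AJ\to J,\quad(\alpha,x)\mapsto\alpha\cdot x,\qquad\qquad J\times_BB^\2\to J,\quad(x,\beta)\mapsto x\cdot\beta,
\]
such that $p(\alpha\cdot x\cdot\beta)=\src\alpha$ and $q(\alpha\cdot x\cdot\beta)=\tgt\beta$.

Let $J_h\colon A_{h-1}\brar A_h$, for $1\le h\le N$, and $K\colon C\brar D$ be such fibrations. A \emph{multicell} $\phi\colon(J_1,\dots,J_N)\Rightarrow K$ over $f\colon A_0\to C$ and $g\colon A_N\to D$ is an $\omega$-functor $J_1\times_{A_1}\dots\times_{A_{N-1}}J_N\to K$ over $f$ and $g$ that satisfies
\begin{align*}
 \phi(\alpha\cdot x_1,\dots,x_N\cdot\beta)&=f^\2\alpha\cdot\phi(x_1,\dots,x_N)\cdot g^\2\beta,\\
 \phi(\dots,x_h\cdot\gamma,x_{h+1},\dots)&=\phi(\dots,x_h,\gamma\cdot x_{h+1},\dots).
\end{align*}
If $N=1$ we call $\phi$ a \emph{morphism}. We write $\Fib$ for the resulting augmented virtual double category.
\end{definition}

By Corollaries~4.9 and~4.10 of op.\ cit., $\Fib$ has horizontal units $C^\2$ and all restrictions, and the restriction of $C^\2$ along $f$ and $g$ is the comma object $f/g=A\times_CC^\2\times_CB$. Multicells with an empty source or target correspond bijectively to those in which the empty path is replaced by the unit.

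An enriched profunctor $P\colon A\brar B$ is a family of $\omega$-categories $P(a,b)$ with associative and unital actions $A(a',a)\times P(a,b)\times B(b,b')\to P(a',b')$. A multicell $(P_1,\dots,P_N)\Rightarrow Q$ over $f$ and $g$ is a family of $\omega$-functors
\[
 P_1(a_0,a_1)\times\dots\times P_N(a_{N-1},a_N)\to Q(fa_0,ga_N)
\]
satisfying the two equations above for these actions. They form an augmented virtual double category $\V\text-\Prof$ whose units are the hom-profunctors \citep{CS10,K20}.

\begin{construction}[Fibres]
Let $J_{a,b}$ be the fibre of $(p,q)\colon J\to A\times B$ over a pair of objects. By Lemma~\ref{kappa} the actions $(\sigma,x,\tau)\mapsto\kappa\sigma\cdot x\cdot\kappa\tau$ make these fibres into an enriched profunctor $FJ$. We drop $\kappa$ from the notation for these actions. Multicells restrict to fibres, restriction preserves their composition, and $\kappa$ identifies $F(C^\2)$ with the hom-profunctor of $C$. We thus obtain a unit-preserving functor
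\[
 F\colon\Fib\to\V\text-\Prof
\]
that is the identity on objects and vertical morphisms.
\end{construction}

\subsubsection*{Hom-modules}
The inductions below use truncated fibrations. For $\omega$-categories $A$ and $B$ and $0\le k\le\omega$, a \emph{$k$-module} $J\colon A\brar B$ is a span of $k$-categories $\tau_kA\leftarrow J\to\tau_kB$ with actions, as above, of $\tau_k(A^\2)$ and $\tau_k(B^\2)$. Multicells of $k$-modules are defined by the same equations. The fibres of a $k$-module are acted on by the $\tau_kA(a',a)$ and $\tau_kB(b,b')$, and we again write $FJ$ for this structure. We leave the truncations implicit. A fibration is an $\omega$-module, and $F$ commutes with truncation. For $k=0$ the functor $F$ only replaces a set over $\tau_0A\times\tau_0B$ by its family of fibres, so it is bijective on multicells.

The \emph{hom-spans} of a span $A\xleftarrow pJ\xrightarrow qB$ are the spans
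\[
 B(qi,qj)\xleftarrow qJ(i,j)\xrightarrow pA(pi,pj),
\]
for objects $i,j\in J$. Note the exchange of sides.

\begin{lemma}\label{homs}
Let $J$ be a $k$-module with $k\ge1$. Its hom-spans are $(k-1)$-modules, with left action $\eta\la x=x\cdot[\eta]$ and right action $x\ra\zeta=[\zeta]\cdot x$. Composition $J(i,j)\times J(j,l)\to J(i,l)$ is a morphism out of the product module:
\begin{equation}\label{local}
 (\eta\la x\ra\zeta)(\eta'\la x'\ra\zeta')=(\eta*\eta')\la(xx')\ra(\zeta*\zeta').
\end{equation}
A multicell $\phi\colon(J_1,\dots,J_N)\Rightarrow K$ induces multicells $\bigl(J_N(i_N,j_N),\dots,J_1(i_1,j_1)\bigr)\Rightarrow K(\phi\ul i,\phi\ul j)$, for all objects $\ul i$ and $\ul j$ of its source.
\end{lemma}
\begin{proof}
The cylinders $[\eta]$ and $[\zeta]$ run between units, which fix $i$ and $j$, so the new actions land in $J(i,j)$. The module axioms follow from those of $J$ and the outer equations of \eqref{bracket}. Equation \eqref{local} follows from the middle equation and the functoriality of the actions. The equations for the induced multicells are those of $\phi$ at cylinders of the form $[\eta]$.
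\end{proof}

Taking units in \eqref{local} gives the whiskering rules $(\eta\la x)x'=(\eta*qx')\la(xx')$ and $x(\eta'\la x')=(qx*\eta')\la(xx')$, and their duals.

\subsubsection*{Lifts of $1$-cells}
\begin{definition}\label{1cleavage}
A \emph{$1$-cleavage} on a span $A\xleftarrow pJ\xrightarrow qB$ chooses $1$-cells $\lambda(u,i)\colon u\cdot i\to i$ and $\rho(i,v)\colon i\to i\cdot v$, for all objects $i\in J$ and $1$-cells $u\colon a\to pi$ and $v\colon qi\to b$. These must satisfy the following conditions and their duals:
\begin{enumerate}
\item[(v)] $q\rho(i,v)=v$ and $p\rho(i,v)=1_{pi}$;
\item[(s)] $\rho(i,1_{qi})=1_i$ and $\rho(i,vv')=\rho(i,v)\rho(i\cdot v,v')$;
\item[(m)] $(u\cdot i)\cdot v=u\cdot(i\cdot v)$ and $\lambda(u,i)\rho(i,v)=\rho(u\cdot i,v)\lambda(u,i\cdot v)$;
\item[(c)] for each object $j\in J$ the following functor is an isomorphism:
\[
 J(i\cdot v,j)\to J(i,j)\times_{B(qi,qj)}B(b,qj),\qquad y\mapsto(\rho(i,v)y,\,qy).
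\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lifts}
Every $k$-module with $k\ge1$ has the $1$-cleavage $\rho(i,v)=1_i\cdot\rho_v$ and $\lambda(u,i)=\lambda_u\cdot1_i$. For $x\in J(i,j)$ and $\beta=(qx,\eta,t)\colon v\to v'$, the cell $x\cdot\beta$ is the unique one over $t$ that satisfies
\begin{equation}\label{action}
 \rho(i,v)\,(x\cdot\beta)=\eta\la\bigl(x\,\rho(j,v')\bigr).
\end{equation}
Dually, $(\alpha\cdot x)\,\lambda(u',j)=(\lambda(u,i)\,x)\ra\zeta$ for $\alpha=(r,\zeta,px)\colon u\to u'$.
\end{lemma}
\begin{proof}
Condition (v) is clear and (s) follows from the last two equations of \eqref{companion}. Both sides of the second equation of (m) equal $\lambda_u\cdot1_i\cdot\rho_v$. The inverse in (c) is $(x,t)\mapsto x\cdot(\lambda_ve_t)$. Indeed, by functoriality of the action and \eqref{companion},
\begin{align*}
 \rho(i,v)\bigl(x\cdot(\lambda_ve_t)\bigr)&=x\cdot(\rho_v\lambda_ve_t)=x\cdot e_{vt}=x,\\
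 \bigl(\rho(i,v)y\bigr)\cdot(\lambda_ve_{qy})&=(1_i\cdot\rho_v\cdot\lambda_v)(y\cdot e_{qy})=y.
\end{align*}
The two sides of \eqref{action} are $x\cdot(\rho_v\beta)$ and $x\cdot(e_{qx}\rho_{v'})\cdot[\eta]$, which agree by \eqref{bend}. Uniqueness follows from (c).
\end{proof}

\begin{lemma}\label{criterion}
A map of spans $\phi\colon J\to K$ over $f$ and $g$, between $k$-modules with $k\ge1$, is a morphism if and only if it preserves the $1$-cleavages and each $J(i,j)\to K(\phi i,\phi j)$ is a morphism of hom-modules.
\end{lemma}
\begin{proof}
The conditions are necessary by the definition of the lifts and Lemma~\ref{homs}. If they hold then $\phi$ is equivariant on objects. Applying $\phi$ to \eqref{action} shows that $\phi(x\cdot\beta)$ has the property that characterises $\phi x\cdot g^\2\beta$. The argument for the left action is dual.
\end{proof}

\section{Cleavages}\label{s:cleavage}
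This section describes split two-sided $\omega$-fibrations by lifting properties. It is not needed for the main result. The \emph{iterated hom-spans} of a span are the span itself, its hom-spans, their hom-spans, and so on.

\begin{definition}
A \emph{cleavage} on a span of $\omega$-functors is a choice of $1$-cleavage on each of its iterated hom-spans, subject to the following condition. For each iterated hom-span $H$, the compositions $H(i,j)\times H(j,l)\to H(i,l)$ preserve all chosen lifts, in all dimensions. Here a product of spans is given the componentwise lifts.
\end{definition}

For spans of $2$-categories this unpacks to the conditions in Theorem~6.1 of \citet{K26}. The following extends that theorem, and Theorem~4.13 of \citet{Lambert24}, to all dimensions. The idea of defining the action by \eqref{action} is Lambert's.

\begin{theorem}\label{cleavages}
For a span $A\leftarrow J\to B$ of $\omega$-functors, the actions that make it a split two-sided $\omega$-fibration correspond bijectively to cleavages. Under this correspondence the morphisms are the maps of spans that preserve the cleavages.
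\end{theorem}
\begin{proof}
Given actions, apply Lemmas~\ref{homs} and~\ref{lifts} repeatedly to obtain $1$-cleavages on all iterated hom-spans. Morphisms preserve these by Lemma~\ref{criterion}. In particular the compositions do, by \eqref{local}, so we have a cleavage. By \eqref{action} and induction on the dimension, the actions are determined by this cleavage.

Conversely, we show by induction on $k$ that a cleavage makes $\tau_kJ$ a $k$-module, in such a way that cleavage-preserving maps are morphisms. For $k=0$ the actions are $u\cdot i$ and $i\cdot v$, and the axioms follow from (v), (s) and (m). Let $k\ge1$. The hom-spans have cleavages, so they are $(k-1)$-modules; write $\la$ and $\ra$ for their actions. A product of hom-spans receives the product actions, since its projections preserve cleavages. As composition preserves cleavages, \eqref{local} holds.

For $x\in J(i,j)$ and $\beta=(s,\eta,t)\colon v\to v'$ with $s=qx$, define $x\cdot\beta$ to be the unique cell over $t$ satisfying \eqref{action}. It exists by (c), because the right-hand side lies over $vt$. It depends $(k-1)$-functorially on $(x,\beta)$ and lies over $px$ in $A$. The preservation of identities and the unit axiom are immediate. For $x'\in J(j,l)$ and $\beta'=(qx',\eta',t')\colon v'\to v''$, the whiskering rules and \eqref{comp} give
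\begin{align*}
 \rho(i,v)(x\cdot\beta)(x'\cdot\beta')&=(\eta*t')\la\bigl(x\,\rho(j,v')(x'\cdot\beta')\bigr)\\
 &=(\eta*t')\la(s*\eta')\la\bigl(xx'\rho(l,v'')\bigr)=\rho(i,v)\bigl((xx')\cdot(\beta\beta')\bigr).
\end{align*}
For $\gamma=(t,\xi,r)\colon w\to w'$ they give, with (s) and \eqref{conc},
\begin{align*}
 \rho(i,vw)\bigl((x\cdot\beta)\cdot\gamma\bigr)&=(v*\xi)\la\bigl(\rho(i,v)(x\cdot\beta)\rho(j\cdot v',w')\bigr)\\
 &=(v*\xi)\la(\eta*w')\la\bigl(x\,\rho(j,v'w')\bigr)=\rho(i,vw)\bigl(x\cdot(\beta\cdot\gamma)\bigr).
\end{align*}
By (c) the right action is therefore functorial and associative. The left action is defined dually.

Let $\alpha=(r,\zeta,px)\colon u\to u'$ and $z=(\alpha\cdot x)\cdot\beta$. Using (m) we find
\[
 \rho(u\cdot i,v)\,z\,\lambda(u',j\cdot v')=\eta\la\bigl((\alpha\cdot x)\lambda(u',j)\rho(j,v')\bigr)=\eta\la\bigl(\lambda(u,i)\,x\,\rho(j,v')\bigr)\ra\zeta.
\]
Dually $z=\alpha\cdot(x\cdot\beta)$ satisfies the same equation. Both cells lie over $(r,t)$, so they are equal by (c) and its dual. Thus $\tau_kJ$ is a $k$-module. Cleavage-preserving maps respect \eqref{action} and its dual by the induction hypothesis, so they are morphisms.

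The $k$-module structures extend one another, and hence define actions on $J$. Taking $\beta=\rho_v$ and $\beta=[\eta]$ in \eqref{action}, and dually, shows that these actions induce the given $1$-cleavage and the given actions on the hom-spans. The same then holds for each iterated hom-span, so we recover the given cleavage.
\end{proof}

The next result answers the question in Remark~7.8 of \citet{K26}.

\begin{proposition}\label{question}
Let $A\leftarrow J\to B$ be a span of $2$-functors whose underlying span of $1$-functors is a split two-sided $1$-fibration and whose hom-spans are discrete two-sided $1$-fibrations. Then $J$ is a locally discrete split two-sided $2$-fibration.
\end{proposition}
\begin{proof}
The hom-spans have unique cleavages (Proposition~7.2 of op.\ cit.). Every map of discrete two-sided $1$-fibrations preserves lifts, by their uniqueness, so composition does. By Theorem~\ref{cleavages} it remains to prove (c) for the given lifts $\rho(i,v)$, the case of $\lambda(u,i)$ being dual.

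The functor in (c) is bijective on objects, because $\rho(i,v)$ is opcartesian for the underlying $1$-functor. It is a map of spans over $B(b,qj)$ and $A(pi,pj)$. Its source is a discrete two-sided $1$-fibration, and so is its target, which is a restriction of $J(i,j)$. In such a fibration there is at most one morphism $x\to y$ over a given pair $(\beta,\alpha)$, and there is one precisely if $x\ra\alpha=\beta\la y$. The functor preserves $\la$ and $\ra$ and is bijective on objects, so it is an isomorphism.
\end{proof}

\section{Taking fibres is an equivalence}\label{s:equivalence}
We now prove that $F$ is an equivalence. The first step expresses the fibres of the hom-modules of $J$ in terms of $FJ$.

\begin{lemma}\label{theta}
Let $J$ be a $k$-module with $k\ge1$. For objects $i\in J_{a,b}$ and $j\in J_{a',b'}$ and $1$-cells $s\colon a\to a'$ and $t\colon b\to b'$ there is an isomorphism
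\[
 \theta\colon J_{a,b'}(i\cdot t,\,s\cdot j)\to J(i,j)_{t,s},\qquad\theta(w)=\rho(i,t)\,w\,\lambda(s,j).
\]
These isomorphisms have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\beta\in B(b,b')(t',t)$ and $\alpha\in A(a,a')(s,s')$ we have $\beta\la\theta(w)\ra\alpha=\theta\bigl((i\cdot\beta)\,w\,(\alpha\cdot j)\bigr)$.
\item For $\theta(w)\in J(i,j)_{t,s}$ and $\theta(w')\in J(j,l)_{t',s'}$ we have $\theta(w)\theta(w')=\theta\bigl((w\cdot t')(s\cdot w')\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conditions (v) and (c) of Definition~\ref{1cleavage}, and their duals, give isomorphisms
\[
 J_{a,b'}(i\cdot t,s\cdot j)=J(i\cdot t,s\cdot j)_{1,1}\cong J(i,s\cdot j)_{t,1}\cong J(i,j)_{t,s}
\]
whose composite is $\theta$.

Equation \eqref{action}, for $x=1_i$ and the cylinder $(1_b,\kappa\beta,1_{b'})\colon t'\to t$, reads $\rho(i,t')(i\cdot\beta)=\beta\la\rho(i,t)$. Dually $(\alpha\cdot j)\lambda(s',j)=\lambda(s,j)\ra\alpha$. Now (a) follows from the whiskering rules.

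For (b), note that $w\,\rho(s\cdot j,t')=\rho(i\cdot t,t')(w\cdot t')$, as both sides equal $w\cdot\rho_{t'}$. Using this, its dual, and conditions (m) and (s), we obtain
\begin{align*}
 \theta(w)\theta(w')&=\rho(i,t)\,w\,\rho(s\cdot j,t')\,\lambda(s,j\cdot t')\,w'\,\lambda(s',l)\\
 &=\rho(i,tt')\,(w\cdot t')(s\cdot w')\,\lambda(ss',l).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{faithful}
For all $k\le\omega$ and $N\ge1$, a multicell $\phi\colon(J_1,\dots,J_N)\Rightarrow K$ of $k$-modules over $f$ and $g$ is determined by $F\phi$.
\end{proposition}
\begin{proof}
It suffices to treat finite $k$, which we do by induction, the case $k=0$ being clear. Let $k\ge1$. On objects $\phi$ is given by $F\phi$. Let $\ul i$ and $\ul j$ be objects of its source, lying over $(a_0,\dots,a_N)$ and $(a'_0,\dots,a'_N)$. By Lemmas~\ref{homs} and~\ref{theta} and the induction hypothesis, the action of $\phi$ on the hom from $\ul i$ to $\ul j$ is determined by its values on the tuples $\ul x$ with
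\[
 x_h=\theta(w_h)=\rho(i_h,t_h)\,w_h\,\lambda(t_{h-1},j_h),
\]
where the $t_h\colon a_h\to a_h'$ are $1$-cells. Consider the following cells of the source of $\phi$:
\begin{align*}
 W_h&=(1_{i_1},\dots,1_{i_{h-1}},\,w_h,\,1_{j_{h+1}},\dots,1_{j_N})&&(1\le h\le N),\\
 R_h&=(1_{i_1},\dots,1_{i_{h-1}},\,\rho(i_h,t_h),\,\lambda(t_h,j_{h+1}),\,1_{j_{h+2}},\dots,1_{j_N})&&(0\le h\le N).
\end{align*}
The entry $\rho$ is omitted from $R_0$ and the entry $\lambda$ from $R_N$. Comparing coordinates gives
\[
 \ul x=R_NW_NR_{N-1}\cdots R_1W_1R_0.
\]
By equivariance $\phi R_N=\rho(\phi\ul i,gt_N)$ and $\phi R_0=\lambda(ft_0,\phi\ul j)$. For $0<h<N$, equivariance and \eqref{companion} show that
\[
 \phi R_h=\phi(\dots,1_{i_h}\cdot\rho_{t_h}\cdot\lambda_{t_h},\,1_{j_{h+1}},\dots)
\]
is an identity. Hence $\phi\ul x=\theta\bigl((\phi W_N)\cdots(\phi W_1)\bigr)$. Each $W_h$ lies in a product of fibres, so the right-hand side depends only on $F\phi$.
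\end{proof}

\begin{proposition}\label{full}
Let $J$ and $K$ be $k$-modules, with $k\le\omega$. Every morphism $\psi\colon FJ\Rightarrow FK$ over $f$ and $g$ is of the form $F\phi$, for a unique morphism $\phi\colon J\Rightarrow K$ over $f$ and $g$.
\end{proposition}
\begin{proof}
Uniqueness is Proposition~\ref{faithful}. It implies that solutions for the truncations extend one another, so it suffices to treat finite $k$. We use induction, the case $k=0$ being clear.

Let $k\ge1$ and put $\phi i=\psi i$ on objects. Since $\psi$ is equivariant, Lemma~\ref{theta}(a) shows that
\begin{equation}\label{phitheta}
 \theta(w)\mapsto\theta(\psi w)
\end{equation}
defines a morphism $F\bigl(J(i,j)\bigr)\Rightarrow F\bigl(K(\psi i,\psi j)\bigr)$ over the hom-functors of $g$ and $f$. By the induction hypothesis it comes from a morphism of hom-modules $\phi_{ij}\colon J(i,j)\Rightarrow K(\psi i,\psi j)$.

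We claim that the $\phi_{ij}$ preserve composition. By \eqref{local} the two maps
\[
 J(i,j)\times J(j,l)\to K(\psi i,\psi l),\qquad(x,x')\mapsto\phi_{il}(xx')\quad\text{and}\quad(x,x')\mapsto\phi_{ij}(x)\phi_{jl}(x')
\]
are morphisms of $(k-1)$-modules. They lie over the same $\omega$-functors, because $f$ and $g$ preserve composition. They agree on fibres by Lemma~\ref{theta}(b), since
\[
 \psi\bigl((w\cdot t')(s\cdot w')\bigr)=(\psi w\cdot gt')(fs\cdot\psi w').
\]
So they are equal by Proposition~\ref{faithful}.

When $s$ and $t$ are identities, $\theta$ is the identity map. Hence $\phi$ agrees with $\psi$ on the fibres of $J$, and in particular it preserves identities. Thus $\phi$ is a $k$-functor over $f$ and $g$. The lifts $\rho(i,v)$ and $\lambda(u,i)$ are images of identities under $\theta$, so $\phi$ preserves them by \eqref{phitheta}. By Lemma~\ref{criterion} it is a morphism.
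\end{proof}

\subsubsection*{Collages and $\omega$-categories of elements}
As $\V$ is cocomplete and cartesian closed, a path of enriched profunctors $P_h\colon A_{h-1}\brar A_h$ has the horizontal composite
\[
 (P_1\odot\dots\odot P_N)(a_0,a_N)=\int^{a_1,\dots,a_{N-1}}P_1(a_0,a_1)\times\dots\times P_N(a_{N-1},a_N).
\]
In particular every multicell out of $(P_1,\dots,P_N)$ factors uniquely through the coprojections of this coend.

\begin{construction}[Collage]\label{collage}
Given such a path, put $P_{hh'}=P_{h+1}\odot\dots\odot P_{h'}$ for $h<h'$, and let $P_{hh}$ be the hom-profunctor of $A_h$. The \emph{collage} $C$ has as objects the disjoint union of the objects of the $A_h$. For $a\in A_h$ and $a'\in A_{h'}$ its hom $C(a,a')$ is $P_{hh'}(a,a')$ if $h\le h'$, and is empty otherwise. Composition is induced by the actions and the coprojections. It is well defined and associative because products in $\V$ preserve colimits in each variable.

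Let $\iota_h\colon A_h\to C$ be the inclusions. Concatenation in $C^\2$ is associative, so it defines a multicell of comma objects
\[
 \mu\colon(\iota_0/\iota_1,\dots,\iota_{N-1}/\iota_N)\Rightarrow\iota_0/\iota_N.
\]
By Lemma~\ref{kappa} we have $F(\iota_h/\iota_{h'})\cong P_{hh'}$ for $h\le h'$, and $F\mu$ is composition in $C$. That is, $F\mu$ is the universal multicell $(P_1,\dots,P_N)\Rightarrow P_{0N}$. For a single profunctor $P$ we call $\int P=\iota_0/\iota_1$ its \emph{$\omega$-category of elements}.
\end{construction}

\begin{theorem}\label{equivalence}
The functor $F\colon\Fib\to\V\text-\Prof$ is an equivalence of augmented virtual double categories. More precisely, it is the identity on objects and vertical morphisms, it is bijective on the multicells with any given boundary, and $F\int P\cong P$ for every enriched profunctor $P$. Consequently $J\cong\int FJ$ for every split two-sided $\omega$-fibration $J$.
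\end{theorem}
\begin{proof}
The isomorphism $F\int P\cong P$ is part of Construction~\ref{collage}. Since $F$ preserves units, it suffices to consider multicells with non-empty source and target. On these $F$ is injective by Proposition~\ref{faithful}.

Let $\psi\colon(FJ_1,\dots,FJ_N)\Rightarrow FK$ be a multicell and form the collage of its source. By Proposition~\ref{full} the isomorphisms $FJ_h\cong F(\iota_{h-1}/\iota_h)$ lift to isomorphisms $J_h\cong\iota_{h-1}/\iota_h$. For $N=1$ this is the last assertion. Identifying along them, $\psi$ factors as $\psi'\circ F\mu$ for a morphism $\psi'\colon F(\iota_0/\iota_N)\Rightarrow FK$. By Proposition~\ref{full} again, $\psi'=F\phi'$. Hence $\psi=F(\phi'\circ\mu)$.
\end{proof}

\subsubsection*{Finite dimensions}
\begin{lemma}\label{dimension}
Let $J\colon A\brar B$ be a split two-sided $\omega$-fibration between $n$-categories, with $n$ finite. Then $J$ is an $n$-category if and only if its fibres are. In that case, if $n\ge1$, the fibres are $(n-1)$-categories if and only if $p$ and $q$ jointly reflect identity $n$-cells.
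\end{lemma}
\begin{proof}
It is clear that the conditions on $J$ imply those on the fibres. For the converses we use induction on $n$. If $n=0$ then $J$ is the coproduct of its fibres. If $n=1$ then a $1$-cell with identity images lies in a fibre. For the induction steps, note that the hom-modules of $J$ lie between $(n-1)$-categories and that, by Lemma~\ref{theta}, their fibres are homs of fibres of $J$.
\end{proof}

Thus $\SpTwo$ is the part of $\Fib$ consisting of the $2$-categories and the fibrations whose fibres are $2$-categories. Its locally discrete part $\SpTwo_{\mathrm{ld}}$ consists of those whose fibres are $1$-categories.

\begin{corollary}\label{composites}
$\SpTwo$ and $\SpTwo_{\mathrm{ld}}$ are equivalent to the augmented virtual double categories of $2$-categories and of enriched profunctors between them with values in large $2$-categories and in large $1$-categories, respectively. These two and $\Fib$ have all horizontal composites, computed on fibres as coends. Hence all three underlie pseudo double categories.
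\end{corollary}
\begin{proof}
Combine Theorem~\ref{equivalence} with Lemma~\ref{dimension}. The $m$-categories are closed in $\V$ under products and, as their inclusion has the right adjoint $\tau_m$, under colimits. So profunctors with values in $m$-categories are closed under composition.
\end{proof}

\section{The Yoneda \texorpdfstring{$\omega$}{omega}-functor is a Yoneda embedding}\label{s:yoneda}
We first recall the formal notions involved, which are Definitions~4.6, 8.2 and~9.1 of \citet{K26}.

\begin{definition}
In an augmented virtual double category let $\chi\colon J\Rightarrow M$ be a multicell with empty target, over $d\colon A\to M$ and $g\colon B\to M$. Below, $\ul H$ ranges over all possibly empty paths.
\begin{enumerate}[label=-]
\item $\chi$ is \emph{cartesian} if every $\ul H\Rightarrow M$ over $d\circ f$ and $g\circ f'$ factors uniquely through $\chi$ as a multicell $\ul H\Rightarrow J$ over $f$ and $f'$. The object $A$ is \emph{unital} if there is a cartesian multicell $I\Rightarrow A$ over the identities.
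\item $\chi$ is \emph{left Kan} if every $(J,\ul H)\Rightarrow M$ over $d$ and $g'$ is the horizontal composite of $\chi$ with a unique $\ul H\Rightarrow M$ over $g$ and $g'$. The morphism $d$ is \emph{dense} if every cartesian $\chi$ with left side $d$ is left Kan.
\end{enumerate}
A \emph{Yoneda embedding} is a dense morphism $\yon\colon A\to M$, with $A$ unital, such that for each $J\colon A\brar B$ there are a morphism $J^\lambda\colon B\to M$ and a cartesian multicell $J\Rightarrow M$ over $\yon$ and $J^\lambda$.
\end{definition}

For $1\le n\le\omega$ and $0\le m\le n$, let $\Fib_{n,m}\subset\Fib$ consist of the large $n$-categories, the functors between them, the fibrations whose fibres are small $m$-categories, and all multicells between these. By Lemma~\ref{dimension} its horizontal morphisms are spans of $n$-categories, and $\Fib_{2,1}$ is Koudenburg's $\SpTwo_{\mathrm{ld,sf}}$. Define $\Prof_{n,m}\subset\V\text-\Prof$ likewise. By Theorem~\ref{equivalence}, $F$ restricts to an equivalence $\Fib_{n,m}\simeq\Prof_{n,m}$. The notions above are defined by unique factorisation of multicells, so $F$ preserves and reflects them.

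Let $m\Cat$ be the $(m+1)$-category of small $m$-categories, with the cartesian internal homs as its homs. Write $\widehat A=[A^\op,m\Cat]$ for the enriched functor category. Its homs are ends of $m$-categories, so it is a large $(m+1)$-category. If the homs of $A$ are small $m$-categories then we have the Yoneda functor $\yon\colon A\to\widehat A$, $a\mapsto A(-,a)$. The enriched Yoneda lemma \citep[Section~2.4]{Kelly82} gives isomorphisms $\widehat A(\yon a,X)\cong Xa$, $\V$-natural in $a$ and $X$.

\subsubsection*{Main result}
\begin{theorem}\label{main}
Let $1\le n\le\omega$ and $0\le m\le n$, and let $A$ be a non-empty $n$-category. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ admits a Yoneda embedding in $\Fib_{n,m}$;
\item the homs of $A$ are small $m$-categories, and either $m<n$ or $m=n=\omega$.
\end{enumerate}
In that case $\yon\colon A\to[A^\op,m\Cat]$ is a Yoneda embedding.

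In particular, the Yoneda $\omega$-functor of a locally small $\omega$-category is a Yoneda embedding in the augmented virtual double category of all split two-sided $\omega$-fibrations with small fibres.
\end{theorem}
\begin{proof}
We may work in $\Prof_{n,m}$. There a multicell $P\Rightarrow M$ over $d$ and $g$ is cartesian if its components $P(a,b)\to M(da,gb)$ are isomorphisms.

(b) $\Rightarrow$ (a). This is the usual argument for enriched categories; compare \citet{K24}. The hom-profunctor makes $A$ unital, and $\widehat A$ is an object of $\Prof_{n,m}$ because $m+1\le n$. For $P\colon A\brar B$ put $P^\lambda b=P(-,b)$. The isomorphisms $P(a,b)\cong\widehat A(\yon a,P^\lambda b)$ form the required cartesian multicell.

For density let $g\colon B\to\widehat A$. The profunctor $(a,b)\mapsto(gb)(a)\cong\widehat A(\yon a,gb)$ lies in $\Prof_{n,m}$, so up to isomorphism it gives the only cartesian multicell $\chi$ over $\yon$ and $g$. By the Yoneda lemma, a multicell into $\widehat A$ over $\yon$ and $g'$, with source this profunctor followed by $(H_1,\dots,H_N)$, is an equivariant family
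\[
 (gb_0)(a)\times H_1(b_0,b_1)\times\dots\times H_N(b_{N-1},b_N)\to(g'b_N)(a).
\]
By cartesian closedness and the universal property of ends, such families correspond bijectively to equivariant families
\[
 H_1(b_0,b_1)\times\dots\times H_N(b_{N-1},b_N)\to\int_a\bigl[(gb_0)(a),(g'b_N)(a)\bigr]=\widehat A(gb_0,g'b_N).
\]
This includes the case $N=0$. Under the Yoneda isomorphisms the composition $\widehat A(\yon a,X)\times\widehat A(X,Y)\to\widehat A(\yon a,Y)$ is evaluation. So the bijection is given by horizontal composition with $\chi$, and $\chi$ is left Kan.

(a) $\Rightarrow$ (b). Let $\chi\colon P\Rightarrow M$ be any cartesian multicell of $\Prof_{n,m}$, over $d$ and $g$. For finite $k\le m$ the free-standing $k$-cell $D_k$ is a horizontal morphism $1\brar1$. Applying the universal property to it, over objects $a\colon1\to A$ and $b\colon1\to B$, we find that $\chi$ induces isomorphisms
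\begin{equation}\label{test}
 P(a,b)\cong\tau_mM(da,gb).
\end{equation}

Apply this to the unit $\chi\colon I\Rightarrow A$. There is an object $i\in I(a,a)$ with $\chi i=1_a$, and then $\chi(i\cdot\sigma)=\sigma$ for every cell $\sigma$ of $A(a,a')$. So $A(a,a')$ is the image of $I(a,a')$, and hence a small $m$-category.

Finally suppose that $m=n$ is finite and that $\yon\colon A\to M$ is a Yoneda embedding. Let $P\colon A\brar1$ be the constant profunctor with value $D_n$, and choose $a\in A$. By \eqref{test} we have $D_n\cong\tau_nM(\yon a,P^\lambda)$. This is impossible, since the homs of the $n$-category $M$ are $(n-1)$-categories.
\end{proof}

For finite $n$ the fibrations in $\Fib_{n,n}$ are thus classified one dimension higher, by the Yoneda embedding of $\Fib_{n+1,n}$. Taking $n=2$, the Yoneda $3$-functor $A\to[A^\op,2\Cat]$ of a locally small $2$-category classifies all split two-sided $2$-fibrations $A\brar B$ with small fibres.

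\subsubsection*{Grothendieck correspondence}
Fix $\omega$-categories $A$ and $B$, and call a morphism of fibrations $A\brar B$ \emph{horizontal} if it lies over the identities. For an $\omega$-category $X$ the product $X\times J$ is again a fibration, with the actions on the second factor. Let $\{J,K\}$ be the sub-$\omega$-category of the internal hom $[J,K]$ that represents the horizontal morphisms $X\times J\Rightarrow K$; it is cut out by equalisers. With these homs, the fibrations $A\brar B$ whose fibres are small $m$-categories form a $\V$-category $\Fib_m(A,B)$.

\begin{corollary}\label{correspondence}
Let $0\le m\le\omega$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $\omega$-categories $A$ and $B$, taking fibres and taking $\omega$-categories of elements give an equivalence of $\V$-categories
\[
 \Fib_m(A,B)\simeq\bigl[B,[A^\op,m\Cat]\bigr].
\]
\item Suppose that the homs of $A$ are small $m$-categories. In $\Fib_{\omega,m}$ the multicells $(J,\ul H)\Rightarrow K$ over $1_A$ and $g$ correspond bijectively to the multicells $\ul H\Rightarrow[A^\op,m\Cat]$ over $J^\lambda$ and $K^\lambda\circ g$.
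\end{enumerate}
\end{corollary}
\begin{proof}
For (a), note that $F(X\times J)=X\times FJ$. By Theorem~\ref{equivalence} the maps $X\to\{J,K\}$ therefore correspond to the horizontal morphisms $X\times FJ\Rightarrow FK$, naturally in $X$ and compatibly with composition. The latter are the maps from $X$ into the hom of $[A^\op\times B,m\Cat]$ from $FJ$ to $FK$. So $F$ is an isomorphism on homs, and it is essentially surjective because $F\int P\cong P$.

For (b), both kinds of multicell correspond to the multicells $(J,\ul H)\Rightarrow[A^\op,m\Cat]$ over $\yon$ and $K^\lambda\circ g$. For the first kind use the cartesian multicell of $K$, and for the second the left Kan multicell of $J$.
\end{proof}

When $A$ and $B$ are $2$-categories and $m=1$, this recovers Corollaries~9.6 and~9.7 of \citet{K26}. When $A=1$ and $B$ is a $2$-category, the cases $m=2$ and $m=1$ of (a) are, up to duality, the correspondences for split fibrations over a fixed base of \citet{Buckley14} and \citet{Lambert24}.

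\begin{remark}\label{split}
The hypothesis that fibrations be split cannot be dropped from a classification of this form. A span that is isomorphic to a comma object $\yon/g$ has a cleavage, by Theorem~\ref{cleavages}. But the surjection of groups $\mathbb Z\to\mathbb Z/2$ is an opfibration of one-object categories with no cleavage in our sense, since a cleavage would give a homomorphic section.
\end{remark}

\begin{thebibliography}{99}
\bibitem[Ara and Guetta(2025)]{AG25} D.~Ara and L.~Guetta. Lax functorialities of the comma construction for $\omega$-categories. arXiv:2503.08832, 2025.
\bibitem[Ara and Maltsiniotis(2020)]{AM20} D.~Ara and G.~Maltsiniotis. Joint et tranches pour les $\infty$-cat\'egories strictes. \emph{M\'em. Soc. Math. Fr.} 165, 2020.
\bibitem[Buckley(2014)]{Buckley14} M.~Buckley. Fibred 2-categories and bicategories. \emph{J. Pure Appl. Algebra} 218:1034--1074, 2014.
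\bibitem[Cruttwell and Shulman(2010)]{CS10} G.~S.~H. Cruttwell and M.~A. Shulman. A unified framework for generalized multicategories. \emph{Theory Appl. Categ.} 24:580--655, 2010.
\bibitem[Gepner and Heine(2026a)]{GH26a} D.~Gepner and H.~Heine. Fibrations in oriented category theory. arXiv:2607.18418, 2026.
\bibitem[Gepner and Heine(2026b)]{GH26b} D.~Gepner and H.~Heine. Colimits in oriented category theory. arXiv:2608.02592, 2026.
\bibitem[Grandis and Par\'e(2004)]{GP04} M.~Grandis and R.~Par\'e. Adjoint for double categories. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 45:193--240, 2004.
\bibitem[Kelly(1982)]{Kelly82} G.~M. Kelly. \emph{Basic Concepts of Enriched Category Theory}. Cambridge University Press, 1982.
\bibitem[Koudenburg(2020)]{K20} S.~R. Koudenburg. Augmented virtual double categories. \emph{Theory Appl. Categ.} 35:261--325, 2020.
\bibitem[Koudenburg(2024)]{K24} S.~R. Koudenburg. Formal category theory in augmented virtual double categories. \emph{Theory Appl. Categ.} 41, 2024. arXiv:2205.04890.
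\bibitem[Koudenburg(2026)]{K26} S.~R. Koudenburg. Virtual double categories of split two-sided 2-fibrations. arXiv:2602.10000, 2026. Numbering refers to the revised version.
\bibitem[Lafont et~al.(2010)]{LMW10} Y.~Lafont, F.~M\'etayer and K.~Worytkiewicz. A folk model structure on omega-cat. \emph{Adv. Math.} 224:1183--1231, 2010.
\bibitem[Lambert(2024)]{Lambert24} M.~Lambert. Discrete 2-fibrations. \emph{Higher Structures} 8, 2024. arXiv:2001.11477.
\bibitem[Loubaton(2023)]{Loubaton23} F.~Loubaton. Theory and models of $(\infty,\omega)$-categories. arXiv:2307.11931, 2023.
\bibitem[Loubaton(2025)]{Loubaton25} F.~Loubaton. Effectivity of generalized double $\infty$-categories. arXiv:2503.19242, 2025.
\bibitem[M\'etayer(2003)]{Metayer03} F.~M\'etayer. Resolutions by polygraphs. \emph{Theory Appl. Categ.} 11:148--184, 2003.
\bibitem[Nuiten(2021)]{Nuiten21} J.~Nuiten. On straightening for Segal spaces. arXiv:2108.11431, 2021.
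\bibitem[Street(1974)]{Street74} R.~Street. Fibrations and Yoneda's lemma in a 2-category. In \emph{Category Seminar}, Lecture Notes in Math. 420, 104--133. Springer, 1974.
\bibitem[Street(1987)]{Street87} R.~Street. The algebra of oriented simplexes. \emph{J. Pure Appl. Algebra} 49:283--335, 1987.
\bibitem[Warren(2011)]{Warren11} M.~A. Warren. The strict $\omega$-groupoid interpretation of type theory. In \emph{Models, Logics, and Higher-Dimensional Categories}, CRM Proc. Lecture Notes 53, 291--340. Amer. Math. Soc., 2011.
\end{thebibliography}

\end{document}
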